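\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\cnd}{\mskip 2mu | \mskip 2mu}
\DeclareMathOperator{\KS}{C}

\title{Plain stopping time complexity:\\ one counter is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andreev, Posobin and Shen showed that five definitions of plain stopping time complexity agree up to an additive constant. We give a simpler proof of this theorem. Its two nontrivial steps, an online coloring of a tree and a conversion of prefix-free sets into machines, are replaced by one explicit machine with a counter, checked by one induction along its input.

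We also reprove their non-equivalence results for the case when the object and the condition differ. In particular, a new short argument shows that the quantitative characterization is then correct up to a factor~$2$, and gives the exact number of descriptions needed in the underlying allocation problem.
\end{abstract}

\section{Introduction: knowing when to stop}

Suppose that a friend is boarding a train and you have to tell her where to get off. She sees the stations one at a time and cannot go back. How long should your message be? Replace the stations by bits and the friend by a machine that has to halt right after reading a string~$x$. The length of the shortest message is then the \emph{stopping time complexity} of~$x$, a notion due to Vovk and Pavlovic~\cite{vp}.

The main result of Andreev, Posobin and Shen~\cite{aps} says that the plain version of this complexity can be defined in five equivalent ways: by machines, by prefix-free sets, by conditional descriptions, by oracles, and by a bound on the number of simple prefixes of a sequence. The real task is to get from this bound to a machine. In~\cite{aps} this takes two steps. First, an enumerable set with at most $k$ elements on each branch of the binary tree is split online into $k$ prefix-free sets. This can be done by the first-fit rule, which \cite{aps} credits, together with the quantitative characterization itself, to the extended version of~\cite{vp}. (That first-fit is optimal here is also a special case of its optimality on graphs with no induced four-vertex path, see~\cite{gl}.) Both proofs of this step in~\cite{aps} maintain invariants for the sets of colors in all subtrees. Second, another construction turns each prefix-free set into a machine.

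In Section~\ref{sec:equiv} we go from the bound to the machine directly. We add a counter to the machine from the second step, and the first step becomes unnecessary. No coloring is built or checked: we fix one string, walk from it back to the root, and find the initial value of the counter on the way. The counter was suggested by an observation in~\cite{aps}, that the first-fit colors in a subtree form an initial segment of the colors not used on the path to it. The rest of the proof consists of four immediate simulations and the compactness argument from~\cite{aps}.

Section~\ref{sec:neg} is not needed for the main theorem. It treats the two non-equivalence theorems of~\cite{aps}. The new part there is the upper bound with factor~$2$, originally proved by a multilayer allocation algorithm. For the two lower bounds we keep the strategies of~\cite{aps} and only shorten their analysis.

We use only the basic properties of plain complexity $\KS$, which can be found in~\cite{suv}. Theorem numbers in~\cite{aps} refer to the arXiv version.

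\section{Equivalent definitions}\label{sec:equiv}

\subsection{Five definitions}

All strings are binary. A string counts as its own prefix and extension unless we say ``proper''. Two strings are \emph{comparable} if one is a prefix of the other. A set is a \emph{chain} if any two of its elements are comparable, and is \emph{prefix-free} if no two distinct elements are. A machine with a one-way input tape \emph{stops at $x$} if it reads $x$ and halts without asking for another bit.

\begin{definition}
$T(x)$ is the least plain complexity of a machine that stops at~$x$.
\end{definition}

\begin{definition}
$P(x)$ is the least plain complexity of a program that enumerates a prefix-free set containing~$x$.
\end{definition}

A \emph{description mode} is an enumerable set $D$ of triples of strings $(p,y,x)$, read ``$p$ describes $x$ at $y$'', with two properties: $p$ describes at most one object at each $y$; and if $p$ describes $x$ at $y$, it does so at all extensions of~$y$. As usual, some mode is optimal, i.e., gives the shortest descriptions up to $O(1)$. (Run the $e$th enumeration of triples, accepting each triple together with its copies for longer conditions unless this creates a conflict. Put $0^e1$ before the descriptions and take the union over~$e$.) We fix an optimal mode~$D$.

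\begin{definition}
$\KS(x\cnd y*)=\min\{|p|\colon (p,y,x)\in D\}$.
\end{definition}

Let $\KS^Y$ be plain complexity with oracle $Y$, defined by one optimal oracle decompressor for all infinite sequences~$Y$.

\begin{definition}
$R(x,y)$ is the maximum of $\KS^Y(x)$ over all infinite extensions $Y$ of~$y$, and $R(x)=R(x,x)$.
\end{definition}

A function $S$ with values in $\mathbb{N}\cup\{\infty\}$ is \emph{upper semicomputable} if the relation $S(x)<n$ is enumerable.

\begin{definition}
$\mathcal S$ is the class of upper semicomputable functions $S$ such that, for every~$n$, every infinite sequence has fewer than $2^n$ prefixes $x$ with $S(x)<n$.
\end{definition}

\subsection{Proof of the equivalence}

\begin{theorem}[{\cite[Theorems 1, 3, 5, 6]{aps}}]\label{thm:main}
The class $\mathcal S$ contains a function that is minimal up to an $O(1)$ additive term. This function and the functions $T(x)$, $P(x)$, $\KS(x\cnd x*)$, $R(x)$ all coincide up to an $O(1)$ additive term.
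\end{theorem}

\begin{proof}
We start with the easy part: with $O(1)$-precision,
\begin{equation}\label{eq:easy}
R(x)\le P(x)\le T(x)\qquad\text{and}\qquad R(x)\le \KS(x\cnd x*)\le T(x).
\end{equation}
The strings at which a given machine stops form a prefix-free set, enumerable uniformly in the machine. This gives the upper bound for~$P$. It also shows that we get a description mode by letting a description of a machine describe, at $y$, the prefix of $y$ at which this machine stops. This gives the upper bound for $\KS(x\cnd x*)$.

Now let an oracle $X$ extend $x$. Given a program that enumerates a prefix-free set containing $x$, we find $x$ by waiting for a prefix of $X$ to appear. Given $p$ with $(p,x,x)\in D$, we find $x$ by waiting until $p$ describes some object at a prefix of~$X$. This proves~\eqref{eq:easy}.

Next, $R\in\mathcal S$. Indeed, the prefixes $x$ of $X$ with $R(x)<n$ satisfy $\KS^X(x)<n$, so there are fewer than $2^n$ of them. By compactness, $R(x)<n$ holds if and only if there is a $t\ge|x|$ such that, for each $t$-bit extension $w$ of $x$, some description shorter than $n$ produces $x$ within $t$ steps using only the oracle bits~$w$. This condition is enumerable.

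It remains to prove that
\begin{equation}\label{eq:hard}
T(x)\le S(x)+O(1)\quad\text{for every } S\in\mathcal S.
\end{equation}
Indeed, the case $S=R$ turns \eqref{eq:easy} into equalities, and then the general case says that $R$ is minimal in~$\mathcal S$.

\begin{lemma}\label{lem:counter}
From a program enumerating a set of strings $A$ one can compute machines $M_0,M_1,\ldots$ with the following property: if all chains in $A$ have at most $k$ elements, then for each $x\in A$ one of $M_0,\ldots,M_{k-1}$ stops at~$x$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:counter}]
Let the elements of $A$ appear one at a time, without repetitions. For $u\in A$, let $h(u)\ge0$ be the size of the largest chain of proper extensions of $u$ that appear before~$u$.

The machine $M_i$ has a counter $c$, initially equal to~$i$. Having read a string $u$ (at first, the empty one), it runs the enumeration of $A$ from the beginning and waits for the first of two events.
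\begin{itemize}
\item[(i)] A chain of $c+1$ proper extensions of $u$ has appeared. Then the machine reads the next bit.
\item[(ii)] The string $u$ appears; now $h(u)$ is known, and $h(u)\le c$. If $h(u)=c$, the machine stops. Otherwise it decreases $c$ by $1$ and reads the next bit.
\end{itemize}

Fix $x\in A$. Call a number $c$ \emph{good} for a prefix $u$ of $x$ if
\begin{itemize}
\item the machine that has just read $u$, has counter $c$, and is fed the rest of $x$, stops at~$x$;
\item $A$ contains a chain of $c+1$ extensions of $u$ (not necessarily proper).
\end{itemize}
We find a good number for each prefix of $x$, going backwards. For $x$ itself, $h(x)$ is good: the machine stops by~(ii), and the chain consists of $x$ and $h(x)$ of its proper extensions.

Let $c$ be good for a prefix $ub$, where $b$ is a bit. Then $A$ contains a chain of $c+1$ proper extensions of~$u$. If some chain of this kind appears while $u$ has not yet appeared, then $c$ is good for $u$ by~(i). Otherwise $u\in A$ and $h(u)\le c$. In this case $c+1$ is good for~$u$: rule~(ii) decreases the counter to $c$, and adding $u$ to the chain gives $c+2$ elements.

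So some $c$ is good for the empty string. Then $M_c$ stops at $x$, and $c+1\le k$.
\end{proof}

To get~\eqref{eq:hard}, apply the lemma to $A=\{x\colon S(x)<n\}$ and $k=2^n$. Write the initial value of the counter using exactly $n$ bits. This string determines both $n$ and the machine, so $S(x)<n$ implies $T(x)\le n+O(1)$. Taking $n=S(x)+1$ completes the proof.
\end{proof}

\begin{remark}
One may picture the machines arriving at $u$ as a queue, the counter being the position in it. When $u$ appears, it takes the machine at position $h(u)$, and those behind move up. Those in front have already left, but their positions are not affected, so they never need to learn about~$u$. The machine $M_0$ is the one used for prefix-free sets in~\cite[Theorem~1]{aps}.
\end{remark}

\section{Non-equivalence results}\label{sec:neg}

\subsection{Prefix-free functions are not enough}

Call a partial function \emph{prefix-free} if its domain is. Let $\KS'(x\cnd y*)$ be the least complexity of a program for a prefix-free function that maps some prefix of $y$ to~$x$. The next result answered a question from~\cite{chs}. The strategy below is that of~\cite{aps}, with a direct count in place of the induction on the number of opponents.

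\begin{theorem}[{\cite[Theorem 8]{aps}}]\label{thm:free}
We have $\KS(x\cnd y*)\le\KS'(x\cnd y*)+O(1)$, but on some sequence of pairs the left-hand side is bounded and the right-hand side is not.
\end{theorem}

\begin{proof}
Any program can be made prefix-free: enumerate its graph and drop each pair whose argument is comparable with one kept earlier. Prefix-free functions are not changed by this. Extending the values to longer arguments, we get a description mode that proves the inequality. We also get an effective list $G_0,G_1,\ldots$ of all computable prefix-free functions.

We now build a description mode with a single description $p$. For each $k$, in parallel, we use the extensions of~$1^k0$. An \emph{answer at $u$} is a pair $(j,u)$ such that $j<k$ and $G_j(u)$ is defined; its \emph{value} is $G_j(u)$. Each branch carries at most $k$ answers.

Start with $v=1^k0$. In each round, take a new object $x$ and do the following for $m=k+1,k,\ldots,1$. Let $p$ describe $x$ at all extensions of $v1^m$, and wait for an answer with value $x$ at a prefix of $v1^m$. If this prefix is proper, end the round and replace $v$ by $v1^{m-1}0$. Nothing is described yet at the extensions of the new $v$, so no conflicts arise.

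The loop over $m$ cannot run out, since this would put $k+1$ answers on one branch. Each finished round puts an answer with a new value on the path to $v$, so at most $k$ rounds finish. Hence some wait lasts forever. It gives $x_k$ and $y_k$ such that $p$ describes $x_k$ at $y_k$, while none of $G_0,\ldots,G_{k-1}$ maps a prefix of $y_k$ to~$x_k$. Thus $\KS(x_k\cnd y_k*)=O(1)$ and $\KS'(x_k\cnd y_k*)\to\infty$.
\end{proof}

\subsection{The factor $2$ in the quantitative characterization}

Let $\mathcal K$ be the class of upper semicomputable functions $K(x,y)$ that do not increase when $y$ is extended and satisfy $\#\{x\colon K(x,y)<n\}\le2^n$ for all $y$ and~$n$. The following theorem is~\cite[Theorem~9]{aps}, except that (b) also identifies the minimal function (this is the subject of Question~3 there).

\begin{theorem}\label{thm:two}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] The function $\KS(x\cnd y*)$ is in $\mathcal K$.
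\item[\textup{(b)}] The function $R(x,y)$ is in $\mathcal K$ and is minimal there up to $O(1)$.
\item[\textup{(c)}] For some $K\in\mathcal K$ and every $n$ there are $x_n,y_n$ with $K(x_n,y_n)\le n$ and $\KS(x_n\cnd y_n*)\ge 2n-1$.
\item[\textup{(d)}] $\KS(x\cnd y*)\le 2K(x,y)+O(1)$ for every $K\in\mathcal K$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is immediate from the definition of a description mode.

(b) The function $R(x,y)$ is clearly monotone in $y$. Its semicomputability and the cardinality bound are checked as for $R(x)$, with extensions of $y$ in place of extensions of~$x$. Let $K\in\mathcal K$. Given $n$ and an oracle $Y$, enumerate all $x$ such that $K(x,y)<n$ for some prefix $y$ of~$Y$. By monotonicity there are at most $2^n$ of them, so each is described by its $n$-bit ordinal number. Hence $R(x,y)\le K(x,y)+O(1)$.

\medskip
(c) We follow~\cite{aps}, but apply the pigeonhole principle to whole sets of descriptions. Fix $n$ and let $k=2^n$. The set $Q$ of strings shorter than $2n-1$ has fewer than $k(k+1)/2$ elements. To \emph{request $x$ at $v$} means to declare that $K(x,y)\le n$ for all extensions $y$ of $v$, and then to wait until some $p\in Q$ describes $x$ at $v$ in the mode~$D$. Define a recursive procedure $F(j,v)$.
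\begin{itemize}
\item $F(1,v)$ requests a new object $x$ at $v$, gets $p$, and returns $(x,v,\{p\})$.
\item $F(j+1,v)$ runs $F(j,\cdot)$ at $2^{\#Q}+1$ pairwise incomparable extensions of~$v$. Two of the results, $(x,w,E)$ and $(x',w',E)$, have the same set $E\subseteq Q$. The procedure requests $x$ at $v$, gets $p$, and returns $(x,w,E\cup\{p\})$.
\end{itemize}
Here $p\notin E$, because at $w'$ the string $p$ describes $x$ and the elements of $E$ describe $x'\ne x$. By induction, $F(j,v)$ requests only objects unused before this call, only at extensions of $v$, and at most $j$ different ones along any branch. If it returns $(x,w,E)$, then $w$ extends $v$, the set $E$ consists of $j$ descriptions of $x$ at $w$, and $x$ is the only object it has requested along the branches through~$w$.

Run $F(k,\cdot)$ at the root and then $F(k-1,\cdot),\ldots,F(1,\cdot)$, each at the vertex returned by the previous call. At most $k$ objects are requested along any branch: if $F(j,\cdot)$ is the last of these calls to make a request on it, each of the $k-j$ earlier calls contributes just one. If all the calls returned, we would have $k+(k-1)+\ldots+1>\#Q$ different descriptions from $Q$ at the final vertex. So some request, for $x_n$ at $y_n$, waits forever, and $\KS(x_n\cnd y_n*)\ge2n-1$.

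Do this for all $n$ in parallel, and let $K(x,y)$ be the least declared bound ($\infty$ if there is none). For each $y$ at most $1+2+\ldots+2^{n-1}<2^n$ objects get a bound below~$n$, so $K\in\mathcal K$.

\medskip
(d) We attach a list of objects to each vertex of the tree, and describe an object by two numbers: the length of a list and a position in it.

Fix $n$ and enumerate the pairs $(x,u)$ with $K(x,u)<n$. Let $B(w)$ be the set of all $x$ such that a pair $(x,u)$, with $u$ a prefix of $w$, appears within $|w|$ steps. This finite set is computable from $w$, can only grow when $w$ is extended, and has at most $2^n$ elements.

Go through all strings $w$ in length-lexicographic order and arrange each $B(w)$ into a list as follows. Among the earlier strings $w'$ with $\#B(w')=\#B(w)$, if there are any, take the first one having the longest common prefix with~$w$. The elements of $B(w)\cap B(w')$ keep the positions they have in the list of~$w'$. All other elements of $B(w)$ fill the vacant positions in lexicographic order.

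Let $W(y,\ell)$ be the set of extensions $w$ of $y$ with $\#B(w)=\ell$. By the choice of the longest common prefix, each member of $W(y,\ell)$ except the earliest copies positions from an earlier member of $W(y,\ell)$. Therefore:
\begin{itemize}
\item[$(*)$] An object that occurs in the lists of all members of $W(y,\ell)$ has the same position in all of them.
\end{itemize}

Now search for all $x$, $y$ and $t\ge|y|$ such that $x\in B(w)$ for every $t$-bit extension $w$ of~$y$. (If $K(x,y)<n$, every large $t$ will do.) For each such triple choose a \emph{witness}, a $t$-bit extension of $y$ with the longest list. Let $\ell$ be the length of this list and $i$ the position of $x$ in it. Declare that $(\ell,i)$ describes $x$ at $y$ and at all extensions of~$y$.

Note that then $x\in B(v)$ for every $v\in W(y,\ell)$. For $|v|\ge t$ this holds since $B$ grows. If $|v|<t$, extend $v$ to a $t$-bit string $v'$. Then $B(v)\subseteq B(v')$ and $\#B(v')\le\ell=\#B(v)$, so $B(v)=B(v')\ni x$. By $(*)$, the object $x$ is at position $i$ in the lists of all members of $W(y,\ell)$.

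This excludes conflicts. Suppose that $(x,y,t)$ and $(x',y',t')$ produce the same pair $(\ell,i)$, and $y$ is a prefix of~$y'$. The second witness belongs to $W(y,\ell)$, so the $i$th entry of its list is both $x$ and~$x'$.

Since $1\le i\le\ell\le2^n$, the pair $(\ell,i)$ can be written using exactly $2n$ bits. Descriptions for different $n$ have different lengths, so together they form a description mode. Thus $K(x,y)<n$ implies $\KS(x\cnd y*)\le 2n+O(1)$.
\end{proof}

\begin{remark}
Suppose that at most $k$ objects are requested along each branch, and every request must eventually get a description. It is shown in~\cite{aps} that the number of descriptions needed is of order~$k^2$. The arguments above work for every $k$ and show that it is exactly $k(k+1)/2$: this many are forced in~(c), and this is the number of pairs $1\le i\le\ell\le k$ used in~(d).
\end{remark}

\section{Questions}

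\begin{question}
Stopping time complexity for machines with two one-way tapes is proposed in~\cite{aps}. Such a machine must also decide which tape to read next. Is there a version of Lemma~\ref{lem:counter} for these machines, and what should replace the bound on chains?
\end{question}

\begin{question}
In Theorem~\ref{thm:free}, what is the exact rate at which $\KS'(x\cnd y*)$ can grow with $|y|$ while $\KS(x\cnd y*)$ stays bounded?
\end{question}

\end{document}
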